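\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\AgVor}{\overline{\mathcal{A}}_g^{\mathrm{Vor}}}
\newcommand{\Ort}{\Omega^{\mathrm{rt}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Del}{Del}
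\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\title{On the number of boundary divisors of the second Voronoi compactification of $\mathcal{A}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the second Voronoi compactification of $\Ag$ has $\exp((\frac12+o(1))g^3\log g)$ boundary divisors, and that the same formula counts the rigid lattices of dimension $g$. It also counts the strata of any positive codimension, uniformly in the codimension. For the lower bound, we find a hyperplane arrangement inside the second Voronoi decomposition whose equations can compute in positional notation. For the upper bound, we label each cone by an integral quadratic form of bounded determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ag$ denote the coarse moduli space of principally polarized complex abelian $g$-folds. It is a quasiprojective variety of dimension $N=\binom{g+1}{2}$. Its toroidal compactifications correspond to $\GL_g(\ZZ)$-invariant polyhedral decompositions of the cone of positive quadratic forms in $g$ variables, and the strata of codimension $k$ correspond to the orbits of $k$-dimensional cones \cite{amrt,namikawa}. Sorting forms by their Delaunay subdivisions gives the \emph{second Voronoi decomposition} $\Sigma_g$ \cite{voronoi}. The resulting compactification $\AgVor$ has a modular meaning: by a theorem of Alexeev \cite{alexeev}, it is the normalization of the main component of the moduli space of principally polarized stable semiabelic pairs.

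A first question about a compactification is how many boundary divisors it has. The perfect cone compactification has one. For $\AgVor$ the answer is $r_1+\dots+r_g$, where $r_n$ is the number of similarity classes of \emph{rigid} lattices of dimension $n$. These are the lattices that are determined, up to scale, by their Delaunay subdivisions. The known values are
\[
r_1=1,\qquad r_2=r_3=0,\qquad r_4=1,\qquad r_5=7;
\]
see \cite{baranovskii-grishukhin,dgsw}. Dutour and Vallentin \cite{dutour-vallentin} found more than $25000$ rigid lattices of dimension $6$. Infinite families come from root lattices and from perfect Delaunay polytopes \cite{dutour,eor}. To our knowledge, the order of growth of $r_g$ had not been determined. Our main result gives the asymptotics of its logarithm.

\begin{maintheorem}\label{thm:A}
There is a constant $C$ such that, for all large $g$,
\[
\tfrac12 g^3(\log g-\log\log g)-Cg^3\ \le\ \log r_g\ \le\ \tfrac12 g^3\log g+Cg^3.
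\]
The same bounds hold for the logarithm of the number of boundary divisors of $\AgVor$.
\end{maintheorem}

The difficulty lies in the lower bound. A fan can have many maximal cones and few rays, so it does not suffice to produce many Delaunay triangulations. One has to produce forms that lie on $N-1$ independent walls at once. Moreover, a wall of $\Sigma_g$ is only a small piece of a hyperplane, so moving onto one wall usually means leaving others.

We deal with this by working near a single, very degenerate form $Q_0$. Its Delaunay subdivision has $g^{g-o(g)}$ explicit cells whose vertices satisfy exactly one affine dependence. Near $Q_0$, each of these cells persists along an entire hyperplane. A comparison theorem (Theorem~\ref{thm:comparison}) turns rays of the resulting hyperplane arrangement into rays of $\Sigma_g$. In suitable coordinates, the hyperplanes have equations
\begin{equation}\label{eq:intro}
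y_\pi=\sum_{s}\varphi_s(d_s).
\end{equation}
Here $\pi$ runs over about $g^2/2$ indices, and $d$ runs over strings of about $g$ digits, each of size $O(g/\log g)$. Some of these equations express the rule for carrying in base $\beta$, and they force $\varphi_s(d)$ to be essentially $d\beta^s$. Each remaining $y_\pi$ can then be fixed independently at any of $g^{g-o(g)}$ values.

The argument counts cones of every dimension at no extra cost. Write $f_k(g)$ for the number of $\GL_g(\ZZ)$-orbits of $k$-dimensional cones of $\Sigma_g$, which is the number of strata of codimension $k$ in $\AgVor$.

\begin{maintheorem}\label{thm:B}
There is a constant $C$ such that, for all large $g$ and all $1\le k\le N$,
\[
\tfrac12 g^3(\log g-\log\log g)-Cg^3\ \le\ \log f_k(g)\ \le\ \tfrac12 g^3\log g+Cg^3.
\]
\end{maintheorem}

The upper bound combines two known devices. The first is the vector attached to a triangulation by Gelfand--Kapranov--Zelevinsky \cite[Chapter 7]{gkz}. Its periodic version appears in Alexeev's proof that $\AgVor$ is projective \cite{alexeev}, and the extremal property of Delaunay triangulations that we use is also found in work of Rajan \cite{rajan}. The second is the labelling of a face by a sum of its vertices, as with the barycenter matrices of the theory of perfect forms \cite[Proposition 9.7.2]{martinet}.

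\medskip

\noindent{\bf Relationship with divisor classes.}
The boundary divisors are independent in the class group of $\AgVor$. Theorem~\ref{thm:A} therefore gives the growth of the rank of this group, and a lower bound for the Picard number of every resolution of $\AgVor$ (Corollary~\ref{cor:class-group}).

\medskip

\noindent{\bf Relationship with perfect forms.}
Perfect lattices are determined up to scale by their minimal vectors, and van Woerden \cite{van-woerden} proved that there are at most $\exp(O(g^2\log g))$ of them. Rigid lattices are thus far more numerous. In fact, they are so numerous that almost none of them has an integral Gram matrix of moderate size (Corollary~\ref{cor:determinant}).

\medskip

Section~\ref{sec:prelim} collects what we need about Delaunay subdivisions and integral forms. Section~\ref{sec:comparison} contains the comparison theorem. In Section~\ref{sec:staircase} we build the arrangement \eqref{eq:intro} and obtain the lower bound of Theorem~\ref{thm:B}, and in Section~\ref{sec:upper} we prove the upper bound. The rays that we construct may consist of semidefinite forms, so in Section~\ref{sec:rigid} we show how to raise their rank and deduce Theorem~\ref{thm:A}. Section~\ref{sec:relations} gives the two corollaries and some questions.

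\section{Preliminaries}\label{sec:prelim}

All implied constants are absolute. We write $e_u$ for the standard basis vectors of $\ZZ^g$, and $\one_A=\sum_{u\in A}e_u$.

\subsection{The second Voronoi decomposition}

Let $\Omega_g$ be the cone of positive definite quadratic forms on $\RR^g$, and let $\Ort_g$ be the cone of positive semidefinite forms with rational kernel.

\begin{definition}
A nonempty set $Z\subset\ZZ^g$ is a \emph{Delaunay set} of $Q\in\Ort_g$ if there is an affine function $\ell$ such that $Q-\ell$ vanishes on $Z$ and is positive on $\ZZ^g\setminus Z$. The convex hull of $Z$ is a \emph{Delaunay cell}.
\end{definition}

The Delaunay cells form a $\ZZ^g$-periodic subdivision $\Del(Q)$ of $\RR^g$. If $Q$ is definite, they are polytopes and the Delaunay sets are their vertex sets.

\begin{fact}[{\cite{voronoi}; see \cite[\S9]{namikawa} and \cite[Chapter 4]{schurmann}}]\label{fact:voronoi}
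For $Q\in\Ort_g$, the forms with Delaunay subdivision $\Del(Q)$ make up the relative interior of a rational polyhedral cone $\sigma(Q)$. These cones form a $\GL_g(\ZZ)$-invariant fan $\Sigma_g$ with support $\Ort_g$, which is locally finite in $\Omega_g$. Moreover:
\begin{enumerate}
\item A form $Q'\in\Ort_g$ lies in $\sigma(Q)$ if and only if every Delaunay set of $Q$ is contained in a Delaunay set of $Q'$.
\item The maximal cones have dimension $N$, and $\sigma(Q)$ is maximal if and only if $\Del(Q)$ is a triangulation.
\item The orbits of cones whose relatively interior forms have rank $n$ correspond bijectively to the orbits of cones of $\Sigma_n$ that meet $\Omega_n$. This correspondence preserves dimension.
\end{enumerate}
\end{fact}

A definite form $Q$, or the corresponding lattice, is \emph{rigid} if $\sigma(Q)$ is a ray. By (3),
\begin{equation}\label{eq:f1}
f_1(g)=r_1+\dots+r_g.
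\end{equation}

\subsection{Repartitioning sets}

For a finite set $Z\subset\ZZ^g$, let $L_Z$ be the vector space of quadratic forms that agree on $Z$ with some affine function. If $Z$ is affinely independent, then $L_Z$ contains every form. We call $Z$ \emph{repartitioning} if its affine dependences form a one-dimensional space. In that case we choose a nonzero dependence $(\lambda_v)_{v\in Z}$, and $L_Z$ is the kernel of the linear functional
\[
w_Z(Q)=\sum_{v\in Z}\lambda_vQ(v).
\]

\begin{lemma}\label{lem:persist}
Let $Z$ be a Delaunay set of a definite form $Q_0$. Then $\sigma(Q_0)\subset L_Z$, and $Z$ is a Delaunay set of every $Q\in L_Z$ sufficiently close to $Q_0$.
\end{lemma}

\begin{proof}
The inclusion follows from Fact~\ref{fact:voronoi}(1). Let $\ell$ be an affine function exhibiting $Z$. Since $Q_0$ is definite, there is $c>0$ with $(Q_0-\ell)(x)\ge c(1+|x|^2)$ on $\ZZ^g\setminus Z$. For $Q\in L_Z$, choose an affine function $\ell_Q$ that agrees with $Q-Q_0$ on $Z$ and depends linearly on $Q-Q_0$. Then $Q-\ell-\ell_Q$ vanishes on $Z$. Its coefficients tend to those of $Q_0-\ell$ as $Q\to Q_0$, so it is positive on $\ZZ^g\setminus Z$ for $Q$ near $Q_0$.
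\end{proof}

\subsection{Short vectors}

Say that $v\in\ZZ^g$ is \emph{$Q$-short} if it minimizes $Q$ on the coset $v+2\ZZ^g$.

\begin{lemma}\label{lem:short}
Let $Q\in\Ort_g$.
\begin{enumerate}
\item The difference of two points of a Delaunay set of $Q$ is $Q$-short.
\item The $Q$-short vectors have at most $4^g$ distinct images in $\RR^g/\ker Q$.
\item If $Q$ is definite and $v_1,\dots,v_g$ are $Q$-short, then $|\det(v_1,\dots,v_g)|\le g!$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), translate so that the two points are $0$ and $v$, and let $\psi=Q-\ell$ exhibit the Delaunay set. For $x\in\ZZ^g$,
\[
0\le\psi(x)+\psi(v-x)-\psi(0)-\psi(v)=\tfrac12\bigl(Q(v-2x)-Q(v)\bigr).
\]
For (2), suppose that $v,v'$ are short and congruent modulo $4$. Then $Q(v)=Q(v')$, and $(v+v')/2\in v+2\ZZ^g$. The parallelogram law gives $Q(v-v')=0$.

For (3), the vectors $\pm v_i$ lie in twice the Voronoi cell of the origin, a convex body of volume $2^g$. Their convex hull has volume $2^g|\det(v_1,\dots,v_g)|/g!$.
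\end{proof}

\subsection{Classes of integral forms}

\begin{lemma}\label{lem:classes}
For $X\ge1$, the number of $\GL_g(\ZZ)$-classes of positive definite symmetric integer $g\times g$ matrices of determinant at most $X$ is at most $e^{O(g^3)}X^{(g+3)/2}$.
\end{lemma}

\begin{proof}
By Minkowski reduction \cite{van-der-waerden}, each class contains a matrix $(a_{ij})$ with
\[
1\le a_{11}\le\dots\le a_{gg},\qquad |a_{ij}|\le a_{ii}/2\quad(i<j),\qquad \prod_i a_{ii}\le Y\coloneqq e^{O(g^2)}X.
\]
The number of possible diagonals is at most $\sum(Y/\prod a_{ii})^2\le 2^gY^2$, where the sum is over all $g$-tuples of positive integers. For each diagonal, the number of choices for the other entries is at most $\prod_i(2a_{ii})^{g-i}$. The $a_{ii}$ increase and the exponents decrease, so Chebyshev's sum inequality bounds this product by $2^{g^2}Y^{(g-1)/2}$.
\end{proof}

\section{A comparison theorem for $\Sigma_g$ and hyperplane arrangements}\label{sec:comparison}

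Let $Q_0$ be a definite form for which every $\{0,e_u\}$ is a Delaunay set. Let $\cZ$ be a finite family of repartitioning Delaunay sets of $Q_0$, and put
\[
E=\bigcap_{Z\in\cZ}\ker w_Z.
\]
A quadratic form $R\notin E$, of any signature, is \emph{$\cZ$-extreme} if
\[
\bigcap_{Z\in\cZ,\ w_Z(R)=0}\ker w_Z=E+\RR R.
\]
Two forms $R,R'$ are \emph{separated} if $w_Z(R)\,w_Z(R')<0$ for some $Z\in\cZ$.

\begin{theorem}\label{thm:comparison}
If $\cR$ is a set of pairwise separated $\cZ$-extreme forms, then $f_k(g)\ge 4^{-g^2}|\cR|$ for all $1\le k\le N$.
\end{theorem}

\begin{proof}
Choose an open ball $U\subset\Omega_g$ around $Q_0$ that meets only finitely many cones, and on which the conclusion of Lemma~\ref{lem:persist} holds for all $Z\in\cZ$ and all $\{0,e_u\}$. The nonempty open subset $E\cap U$ of $E$ is covered by the relative interiors of finitely many cones. So there is a cone $\tau$ whose relative interior contains a nonempty open subset of $E\cap U$. Let $Q_1$ be a point of this subset. Every $Z\in\cZ$ is a Delaunay set of $Q_1$, so $\tau=\sigma(Q_1)\subset E$. Hence $\Span\tau=E$.

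Let $R\in\cR$. For small $\epsilon>0$, the form $Q_1+\epsilon R$ lies in $U$. By local finiteness, its cone $\sigma_R$ contains $Q_1$, and so has $\tau$ as a face. Every $Z\in\cZ$ with $w_Z(R)=0$ is a Delaunay set of $Q_1+\epsilon R$. Since $R$ is $\cZ$-extreme, Lemma~\ref{lem:persist} gives $\Span\sigma_R=E+\RR R$. Thus $\tau$ is a facet of $\sigma_R$, and $\sigma_R$ has a ray $\rho_R$ generated by an element of $R+E$. Choose a maximal cone $\mu_R\supset\sigma_R$, and a $k$-dimensional face $\kappa_R$ of $\mu_R$ that contains $\rho_R$.

We claim that no $w_Z$ with $Z\in\cZ$ takes both signs on $\mu_R$. Otherwise it vanishes at an interior point $Q'$ of $\mu_R$. For small $\epsilon>0$, the form $Q_1+\epsilon Q'$ lies in the interior of $\mu_R$ and in $U\cap\ker w_Z$. It therefore has the affinely dependent Delaunay set $Z$, contrary to Fact~\ref{fact:voronoi}(2). This proves the claim. As $w_Z$ has the same sign on $\rho_R$ as on $R$, and the members of $\cR$ are pairwise separated, the cones $\kappa_R$ are pairwise distinct.

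It remains to bound the number of $\kappa_R$ in the orbit of a fixed cone $\sigma(Q)$. The interior of $\mu_R$ meets $U$. So by Fact~\ref{fact:voronoi}(1) and Lemma~\ref{lem:short}(1), the vectors $e_1,\dots,e_g$ are short for every form in $\mu_R$. If $\kappa_R=\sigma(Q\circ\gamma)$ with $\gamma\in\GL_g(\ZZ)$, then $\gamma e_1,\dots,\gamma e_g$ are $Q$-short. Their images modulo $\ker Q$ determine $Q\circ\gamma$. By Lemma~\ref{lem:short}(2), there are at most $(4^g)^g$ possibilities.
\end{proof}

\section{The staircase arrangement}\label{sec:staircase}

We now construct $\cZ$, $Q_0$ and $\cR$. Throughout this section $g$ is large.

\subsection{Staircase sets}

Put
\[
h=\lfloor g/\log g\rfloor,\qquad \beta=2h+1,\qquad b=2h+2,\qquad m=\lfloor g/(b+1)\rfloor-1.
\]
Then $(m+1)(b+1)\le g$ and $mb=g-O(g/\log g)$. Among the $g$ coordinates, select the following disjoint sets:
\begin{itemize}
\item a set $S=\{1,\dots,mb\}$, divided into blocks $S_1,\dots,S_m$ of size $b$;
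\item a set $T=\{t_1,\dots,t_b\}$;
\item $m+1$ further coordinates, called $a$ and $z_1,\dots,z_m$.
\end{itemize}
Let $\Pi$ be the set of pairs $\pi=(i,j)$ of elements $i<j$ of $S$ that lie in different blocks. Thus
\begin{equation}\label{eq:Pi}
|\Pi|=\binom m2b^2=\tfrac12g^2-O(g^2/\log g).
\end{equation}
For $\pi=(i,j)$ with $j\in S_\alpha$, put
\[
I_\pi=S\setminus(S_\alpha\cup\{i\}),\qquad A_\pi=I_\pi\cup\{i,a\},\qquad B_\pi=T\cup\{j\},\qquad z_\pi=z_\alpha.
\]
The cardinality $p=(m-1)b-1$ of $I_\pi$ does not depend on $\pi$. Let $D=p(h+1)$. A \emph{digit string} for $\pi$ is a vector $d\in\{1,\dots,b\}^{I_\pi}$ with $\sum_s d_s=D$.

\begin{construction}
Given $\pi=(i,j)$ and a digit string $d$, define a total order $\prec$ on $A_\pi\cup B_\pi$ as follows. Start with $t_1\prec\dots\prec t_b$. Directly after each $t_r$, insert the elements $s\in I_\pi$ with $d_s=r$, in increasing order. Finally append $j\prec i\prec a$. The \emph{staircase set} of $(\pi,d)$ is
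\[
Z(\pi,d)=\{\one_J: J\text{ is an initial segment for }\prec\}\ \cup\ \{e_{z_\pi},\ e_{z_\pi}+\one_{A_\pi}\}.
\]
The empty set and the whole set count as initial segments. Let $\cZ$ be the family of all staircase sets.
\end{construction}

Write a quadratic form as $Q=\sum_uq_{uu}x_u^2+\sum_{\{u,v\}}q_{uv}x_ux_v$, where the second sum is over unordered pairs of distinct coordinates. For $s\in S$, $1\le r\le b$ and $\pi=(i,j)\in\Pi$, define linear functionals
\[
\varphi_s(r)(Q)=q_{st_1}+\dots+q_{st_r},\qquad
y_\pi(Q)=\sum_{u\in A_\pi}q_{uz_\pi}-\sum_{u\in\{i,a\}}\ \sum_{v\in B_\pi}q_{uv}.
\]

\begin{lemma}\label{lem:walls}
The functionals $\varphi_s(r)$ and $y_\pi$ are linearly independent. Each $Z(\pi,d)$ is repartitioning, and its functional can be taken to be
\begin{equation}\label{eq:wall}
w_{\pi,d}=\sum_{s\in I_\pi}\varphi_s(d_s)-y_\pi.
\end{equation}
\end{lemma}

\begin{proof}
The $\varphi_s(r)$ are triangular in the $q_{st_r}$, hence independent. For $\pi=(i,j)$, the coefficient $q_{ij}$ occurs in $y_\pi$ and in no other functional on the list. This proves the first statement.

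Drop the subscript $\pi$. The points of $Z(\pi,d)$ other than $e_z+\one_A$ are affinely independent. Let $P_u$ be the indicator vector of the initial segment ending at $u$. The identity
\[
\sum_{u\in A}\bigl(P_u-(P_u-e_u)\bigr)=(e_z+\one_A)-e_z
\]
is an affine dependence, so $Z(\pi,d)$ is repartitioning. We have
\begin{align*}
Q(P_u)-Q(P_u-e_u)&=q_{uu}+\sum_{v\prec u}q_{uv},\\
Q(e_z+\one_A)-Q(e_z)&=\sum_{u\in A}(q_{uu}+q_{uz})+\sum_{\{u,v\}\subset A}q_{uv}.
\end{align*}
Summing the first line over $u\in A$ and subtracting the second gives
\[
w_{\pi,d}(Q)=\sum_{u\in A}\ \sum_{v\in B,\ v\prec u}q_{uv}-\sum_{u\in A}q_{uz}.
\]
The elements of $B$ that precede $s\in I$ are $t_1,\dots,t_{d_s}$, while all of $B$ precedes $i$ and $a$. This is \eqref{eq:wall}.
\end{proof}

\subsection{A form with all staircase sets as Delaunay sets}

A quadratic function with negative cross terms is submodular on the unit cube, and so induces the triangulation of the cube by monotone paths; see \cite{lovasz}. The next proof adds the coordinates $z_\alpha$ to this picture.

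\begin{proposition}\label{prop:base}
There is a definite form $Q_0$ for which every staircase set and every $\{0,e_u\}$ is a Delaunay set.
\end{proposition}

\begin{proof}
Put $W=D+b+2$ and $M=D+2b+1+W$. For distinct $u,v\in S\cup T\cup\{a\}$, let $c_{uv}=W$ if one of $u,v$ is $a$ and the other is in $S$, and let $c_{uv}=1$ otherwise. Define
\[
H(x)=-\sum_{\{u,v\}\subset S\cup T\cup\{a\}}c_{uv}x_ux_v+\sum_{\alpha=1}^m x_{z_\alpha}\Bigl(2M\sum_{v\in T\cup S_\alpha}x_v-Mx_a\Bigr).
\]
Let $K$ exceed the sum of the absolute values of the coefficients of $H$. We take $Q_0=\Lambda\sum_ux_u^2+H$, with $\Lambda$ large. In particular, $Q_0$ is definite.

Fix $(\pi,d)$, drop the subscript $\pi$, and consider
\[
\psi(x)=\Lambda\sum_ux_u(x_u-1)+H(x)+\sum_{v\prec u}c_{uv}x_u+K\sum_{u\notin A\cup B\cup\{z\}}x_u.
\]
This differs from $Q_0$ by a linear function. On $\ZZ^g\setminus\{0,1\}^g$, the sum $\sum x_u(x_u-1)$ is bounded below by a positive multiple of $1+|x|^2$. So $\psi$ is positive there once $\Lambda$ is large. There are finitely many pairs $(\pi,d)$, so one $\Lambda$ serves for all of them. By the choice of $K$, the function $\psi$ is also positive at each point of $\{0,1\}^g$ that is not supported on $A\cup B\cup\{z\}$.

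At the remaining points of $\{0,1\}^g$,
\[
\psi(x)=F(x)+x_z\Bigl(2M\sum_{v\in B}x_v-Mx_a\Bigr),\qquad\text{where}\quad F(x)=\sum_{v\prec u}c_{uv}x_u(1-x_v)\ge0.
\]
If $x_z=0$, this vanishes exactly when $x$ is the indicator vector of an initial segment. If $x_z=1$ and $x_v=1$ for some $v\in B$, it is at least $M$. So suppose that $x=e_z+\one_J$ with $J\subset A$. For $u\in A$, put $\delta_u=\sum_{v\in B,\,v\prec u}c_{uv}$. Then
\[
\delta_s=d_s\quad(s\in I),\qquad\delta_i=b+1,\qquad\delta_a=b+W,\qquad\sum_{u\in A}\delta_u=M.
\]
There are four cases.
\begin{itemize}
\item If $J=\emptyset$, then $\psi(x)=0$.
\item If $J\ne\emptyset$ and $a\notin J$, then $\psi(x)=F(x)\ge\sum_{u\in J}\delta_u>0$.
\item If $a\in J$ and $J\ne A$, choose $v\in A\setminus J$. Then $v\in S$ and $v\prec a$, so $F(x)\ge\delta_a+c_{av}=b+2W=M+1$. Hence $\psi(x)>0$.
\item If $J=A$, then $F(x)=M$ and $\psi(x)=0$.
\end{itemize}
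Thus $Z(\pi,d)$ is a Delaunay set of $Q_0$. Finally, for large $\Lambda$ the function
\[
\Lambda\sum_vx_v(x_v-1)+H(x)+K\sum_{v\ne u}x_v
\]
exhibits $\{0,e_u\}$ as a Delaunay set.
\end{proof}

\subsection{Extreme forms}

Assign to the elements of $S$ the \emph{place values}
\[
\omega_1=\omega_2=0,\qquad\omega_3=1,\qquad\omega_s=\beta^{s-4}\quad(s\ge4).
\]
The \emph{value} of a digit string $d$ is $\sum_s\omega_sd_s$. Let $V_\pi$ be the set of values of the digit strings for $\pi$.

\begin{lemma}\label{lem:values}
For every $\pi\in\Pi$ we have $|V_\pi|\ge\beta^{p-3}/g^2$.
\end{lemma}

\begin{proof}
Consider the strings $d_s=h+1+\epsilon_s$, where $|\epsilon_s|\le h$, $\sum\epsilon_s=0$, and $\epsilon_s=0$ for $s\le3$. Their values are distinct, because balanced expansions in base $\beta=2h+1$ are unique. Their number is the constant coefficient of $(x^{-h}+\dots+x^h)^{n}$, where $n=|I_\pi\setminus\{1,2,3\}|\ge p-3$. The coefficients of this Laurent polynomial are symmetric and unimodal. So the constant one is at least their average, which is $\beta^n/(2hn+1)$.
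\end{proof}

A \emph{carry} is one of the following vectors in $\ZZ^S$:
\[
e_1-e_2,\qquad e_3-e_4,\qquad e_{s+1}-\beta e_s+(\beta-1)e_1\quad(4\le s<mb).
\]
Each carry $\mu$ satisfies $\sum\mu_s=0$ and $\sum\omega_s\mu_s=0$. It has at most three nonzero entries, each of absolute value at most $b-1$. If $\mu$ has support $J$, and both $d$ and $d+\mu$ lie in $\{1,\dots,b\}^J$, we call
\[
\sum_{s\in J}\bigl(\varphi_s(d_s+\mu_s)-\varphi_s(d_s)\bigr)
\]
a \emph{carry functional}.

\begin{lemma}\label{lem:carry}
If all carry functionals vanish on a form $R'$, then there are real numbers $\gamma_s$, $\theta$ and $\lambda$ such that
\[
\varphi_s(r)(R')=\gamma_s+(\theta+\lambda\omega_s)r\qquad\text{for all }s\in S,\ 1\le r\le b.
\]
\end{lemma}

\begin{proof}
For each $s\in S$ there is a carry $\mu$ with $\mu_s=\pm1$. Fix admissible digits at the other places in its support, and vary $d_s$. This shows that $r\mapsto\varphi_s(r)(R')$ has constant differences, so it is affine, say with slope $\eta_s$. The carry functionals now give
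\[
\eta_1=\eta_2,\qquad\eta_3=\eta_4,\qquad\eta_{s+1}-\eta_1=\beta(\eta_s-\eta_1)\quad(4\le s<mb).
\]
Take $\theta=\eta_1$ and $\lambda=\eta_3-\eta_1$.
\end{proof}

\begin{proposition}\label{prop:extreme}
There is a set $\cR$ of pairwise separated $\cZ$-extreme forms with
\[
\log|\cR|\ge\tfrac12g^3(\log g-\log\log g)-O(g^3).
\]
\end{proposition}

\begin{proof}
Choose carry functionals that form a basis of the span of all carry functionals. There are at most $mb^2=O(g^2/\log g)$ of them, since that is the number of the $\varphi_s(r)$. A set $J\subset S$ with $|J|\le3$ is contained in $I_\pi$ for all but at most $3g+3bg$ pairs $\pi$. By \eqref{eq:Pi}, we can therefore assign to each basis functional its own pair $\pi$, with $I_\pi$ containing the support $J$ of its carry $\mu$. Call these pairs \emph{reserved}.

For a reserved pair $\pi$, extend the digits $(d_s)_{s\in J}$ of its functional to a digit string $d^\pi$. This is possible because $p\le D-3b$ and $D\le(p-3)b$. Then $d^\pi+\mu$ is a digit string with the same value as $d^\pi$, and by \eqref{eq:wall} the basis functional equals
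\begin{equation}\label{eq:difference}
w_{\pi,d^\pi+\mu}-w_{\pi,d^\pi}.
\end{equation}
We keep these choices fixed. For each unreserved $\pi$, list $V_\pi$ in increasing order and let $V'_\pi$ consist of the elements in odd positions. Choose any element of $V'_\pi$, and a digit string $d^\pi$ with that value.

By the independence in Lemma~\ref{lem:walls}, there is a form $R$ with
\[
\varphi_s(r)(R)=\omega_sr,\qquad y_\pi(R)=\sum_{s\in I_\pi}\omega_sd^\pi_s
\]
for all $s$, $r$ and $\pi$. For this form, $w_{\pi,d}(R)$ is the value of $d$ minus the value of $d^\pi$. In particular $R\notin E$.

To see that $R$ is $\cZ$-extreme, let $R'$ be annihilated by every $w_{\pi,d}$ that annihilates $R$. Both terms of \eqref{eq:difference} annihilate $R$, so all carry functionals vanish on $R'$. Let $\gamma_s,\theta,\lambda$ be given by Lemma~\ref{lem:carry}, and put $R''=R'-\lambda R$. Every digit string has digit sum $D$, so
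\[
w_{\pi,d}(R'')=\sum_{s\in I_\pi}\gamma_s+\theta D-y_\pi(R'').
\]
This does not depend on $d$, and it vanishes for $d=d^\pi$. Hence $R''\in E$, that is, $R'\in E+\RR R$.

Let $\cR$ contain one such form $R$ for each element of $\prod V'_\pi$, the product being over the unreserved pairs. If $R_1\ne R_2$ are in $\cR$, then $y_\pi(R_1)\ne y_\pi(R_2)$ for some unreserved $\pi$. By the definition of $V'_\pi$, some digit string $d$ has its value strictly between these two numbers. Then $w_{\pi,d}$ separates $R_1$ and $R_2$. Finally, by \eqref{eq:Pi} and Lemma~\ref{lem:values},
\begin{align*}
\log|\cR|&\ge(|\Pi|-mb^2)\bigl((p-3)\log\beta-\log(2g^2)\bigr)\\
&=\bigl(\tfrac12g^2-O(g^2/\log g)\bigr)\bigl(g(\log g-\log\log g)-O(g)\bigr),
\end{align*}
which gives the stated bound.
\end{proof}

The lower bound of Theorem~\ref{thm:B} follows from Propositions~\ref{prop:base} and~\ref{prop:extreme} and Theorem~\ref{thm:comparison}.

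\section{An upper bound for the number of cones}\label{sec:upper}

We pair symmetric matrices with quadratic forms by $\langle vv^t,Q\rangle=Q(v)$. Let $\cT$ be a Delaunay triangulation, with maximal cone $\sigma_\cT$. Put
\[
G_\cT=\sum_{\Delta\in\cT/\ZZ^g}g!\vol(\Delta)\sum_{0\le i<j\le g}(v_i-v_j)(v_i-v_j)^t,
\]
where $\Delta$ runs over the $g$-simplices up to translation and $v_0,\dots,v_g$ are the vertices of $\Delta$. The numbers $g!\vol(\Delta)$ are positive integers with sum $g!$. Hence $G_\cT$ is a positive definite integer matrix, and it is a sum of $N\cdot g!$ terms $vv^t$ with $v$ an edge vector of $\cT$.

For $Q\in\Omega_g$, let $\widehat Q$ be the convex function that agrees with $Q$ on $\ZZ^g$ and is affine on the cells of $\Del(Q)$. The difference $\widehat Q-Q$ is periodic, and we define a $\GL_g(\ZZ)$-invariant function on $\Omega_g$ by
\[
\Phi(Q)=(g+2)!\int_{\RR^g/\ZZ^g}(\widehat Q-Q).
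\]

\begin{lemma}\label{lem:gkz}
For $Q\in\Omega_g$ we have $\langle G_\cT,Q\rangle\ge\Phi(Q)$, with equality if and only if $Q\in\sigma_\cT$.
\end{lemma}

\begin{proof}
Let $Q_\cT$ agree with $Q$ on $\ZZ^g$ and be affine on the simplices of $\cT$. At the point of $\Delta$ with barycentric coordinates $(\lambda_i)$,
\[
Q_\cT-Q=\sum_{i<j}\lambda_i\lambda_jQ(v_i-v_j).
\]
The mean of $\lambda_i\lambda_j$ over $\Delta$ is $1/((g+1)(g+2))$. Therefore $\langle G_\cT,Q\rangle=(g+2)!\int(Q_\cT-Q)$. Convexity of $\widehat Q$ gives $Q_\cT\ge\widehat Q$. Equality holds everywhere exactly when $\cT$ refines $\Del(Q)$, that is, when $Q\in\sigma_\cT$.
\end{proof}

\begin{proposition}\label{prop:upper}
The number of orbits of cones of $\Sigma_g$ that meet $\Omega_g$ is at most $\exp(\frac12g^3\log g+O(g^3))$.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma(Q)$ with $Q$ definite. The cones containing $\sigma$ cover a neighborhood of $Q$, so $\sigma$ is the intersection of the maximal cones that contain it. Choose such maximal cones one at a time, each lowering the dimension of the intersection. This gives
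\[
\sigma=\sigma_{\cT_1}\cap\dots\cap\sigma_{\cT_r}\qquad\text{with }r\le N.
\]
Put $G=G_{\cT_1}+\dots+G_{\cT_r}$. By Lemma~\ref{lem:gkz},
\[
\sigma\cap\Omega_g=\{Q'\in\Omega_g:\langle G,Q'\rangle=r\Phi(Q')\}.
\]
So the orbit of $\sigma$ is determined by $r$ and the $\GL_g(\ZZ)$-class of $G$.

Each $\cT_i$ refines $\Del(Q)$. By Lemma~\ref{lem:short}(1), $G$ is therefore a sum of at most $N^2g!$ terms $vv^t$ with $v$ a $Q$-short vector. The Cauchy--Binet formula and Lemma~\ref{lem:short}(3) give
\[
\det G\le(N^2g!)^g(g!)^2\le\exp\bigl(g^2\log g+O(g^2)\bigr).
\]
Now apply Lemma~\ref{lem:classes}.
\end{proof}

By Fact~\ref{fact:voronoi}(3), summing Proposition~\ref{prop:upper} over the ranks $n\le g$ bounds the total number of orbits of nonzero cones of $\Sigma_g$. This completes the proof of Theorem~\ref{thm:B}.

\section{Counting rigid lattices}\label{sec:rigid}

By \eqref{eq:f1}, Theorem~\ref{thm:B} counts the rigid lattices of dimension at most $g$. To count those of dimension exactly $g$, we stack translates of a rigid lattice in layers. Layered constructions were used for perfect Delaunay polytopes in \cite{dutour}. Ours needs two different cells, so we first dispose of the lattices that have only one.

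\begin{lemma}\label{lem:one-cell}
There are at most $e^{O(n^3)}$ classes of rigid forms $Q\in\Omega_n$, up to scale, whose $n$-dimensional Delaunay cells are all translates of one another.
\end{lemma}

\begin{proof}
Let $P$ be the vertex set of such a cell. Since $-P$ is also a Delaunay set, $P$ is symmetric about a point $c\in\frac12\ZZ^n$. The vectors $2(v-c)$ for $v\in P$ are differences of points of $P$, so they are $Q$-short. They all lie in the coset $\xi=2c+2\ZZ^n$. Put $G=\sum_{v\in P}4(v-c)(v-c)^t$, a positive definite integer matrix. By Lemma~\ref{lem:short} and the Cauchy--Binet formula, $|P|\le4^n$ and $\det G\le 4^{n^2}(n!)^2$.

For $Q'\in\Omega_n$, let $\nu(Q')$ be the minimum of $Q'$ on $\xi$, and consider the equation
\[
\langle G,Q'\rangle=|P|\,\nu(Q').
\]
It holds for $Q'=Q$. If it holds for $Q'$, then the function $Q'(2x-2c)-\nu(Q')$, which is nonnegative on $\ZZ^n$, vanishes on $P$. So $P$ lies in a Delaunay set of $Q'$. Every Delaunay set of $Q$ lies in a translate of $P$, so $Q'\in\sigma(Q)$. Hence the triple $(G,|P|,\xi)$ determines the ray $\sigma(Q)$, and Lemma~\ref{lem:classes} gives the bound.
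\end{proof}

\begin{proposition}\label{prop:layers}
For all $n\ge1$ we have $r_n\le4^{n(n+1)}r_{n+1}+e^{O(n^3)}$.
\end{proposition}

\begin{proof}
Let $Q\in\Omega_n$ be rigid and not of the kind counted in Lemma~\ref{lem:one-cell}. Each full-dimensional Delaunay set $P$ of $Q$ is exhibited by a unique function $Q(x)-\ell_P(x)=Q(x-c_P)-\varrho_P$. Choose two such sets $P,P'$ that are not translates of each other. Then $t=c_P-c_{P'}\notin\ZZ^n$. On $\RR^n\times\RR$, consider the forms
\[
Q_\lambda(x,z)=Q(x+zt)+\lambda z^2,
\]
and fix a large $\lambda$. For every full-dimensional Delaunay set $P''$ of $Q$, the function
\[
Q(x+zt-c_{P''})-\varrho_{P''}+\lambda z^2
\]
shows that $P''\times\{0\}$ is a Delaunay set of $Q_\lambda$. Similarly,
\[
Q(x+zt-c_P)-(1-z)\varrho_P-z\varrho_{P'}+\lambda z(z-1)
\]
shows that $Z=(P\times\{0\})\cup(P'\times\{1\})$ is a Delaunay set of $Q_\lambda$.

Let $Q'\in\sigma(Q_\lambda)$. By Fact~\ref{fact:voronoi}(1), its restriction to $z=0$ lies in $\sigma(Q)$, so it equals $\theta Q$ with $\theta\ge0$. Then $Q'-\theta Q_\lambda=z\chi(x)+\eta z^2$, with $\chi$ linear. This form agrees on $Z$ with an affine function. That function vanishes on $P\times\{0\}$, so it is a multiple of $z$. Hence $\chi$ is constant on $P'$, and $\chi=0$. It follows that $\sigma(Q_\lambda)$ lies in the span of $Q(x+zt)$ and $z^2$. In particular, one of its rays is generated by $Q_\mu$ for some $\mu\ge0$.

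We claim that $\mu>0$. Suppose that $\mu=0$. Choose a full-dimensional Delaunay set $P''$ of $Q$ whose convex hull contains $t$. By Fact~\ref{fact:voronoi}(1), there is an affine function $\ell$ with $\ell\le Q_\mu$ on $\ZZ^{n+1}$ and equality on $P''\times\{0\}$. The kernel of $Q_\mu$ is a rational line, and $\ell\le0$ at its lattice points. So $\ell$ is constant in the direction of the kernel, and $\ell(x,z)=\ell_{P''}(x+zt)$. Evaluating at $(0,1)$ gives $\ell_{P''}(t)\le Q(t)$. But $Q-\ell_{P''}$ is strictly convex and vanishes on $P''$, and $t\notin P''$. So it is negative at $t$, a contradiction.

Thus $Q_\mu$ is a rigid form in $n+1$ variables. It restricts to $Q$ on the hyperplane $z=0$, which is spanned by $Q_\mu$-short vectors, namely the differences of points of $P\times\{0\}$. By Lemma~\ref{lem:short}(2), a definite form in $n+1$ variables has at most $(4^{n+1})^n$ hyperplanes spanned by short vectors. So each class of $Q_\mu$ arises from at most $4^{n(n+1)}$ classes of $Q$.
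\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The statement about boundary divisors is the case $k=1$ of Theorem~\ref{thm:B}, and the upper bound for $r_g$ follows from \eqref{eq:f1}. Iterating Proposition~\ref{prop:layers} gives $r_n\le e^{O(g^3)}(r_g+1)$ for all $n\le g$. Hence $f_1(g)\le e^{O(g^3)}(r_g+1)$, and the lower bound for $r_g$ follows from that for $f_1(g)$.
\end{proof}

\section{Relationship with divisor classes and integral forms}\label{sec:relations}

\begin{corollary}\label{cor:class-group}
The group $\Cl(\AgVor)$ has rank $\exp((\frac12+o(1))g^3\log g)$. Every smooth projective variety with a birational morphism to $\AgVor$ has Picard number at least this rank.
\end{corollary}

\begin{proof}
Let $g\ge4$. The boundary of $\Ag$ in its Satake compactification has codimension $g\ge2$, so every unit on $\Ag$ is constant. Hence there is an exact sequence
\[
0\longrightarrow\ZZ^{f_1(g)}\longrightarrow\Cl(\AgVor)\longrightarrow\Cl(\Ag)\longrightarrow0.
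\]
The space $\Cl(\Ag)\otimes\QQ=\Pic(\Ag)\otimes\QQ$ is one-dimensional \cite{mumford}. So $\Cl(\AgVor)$ has rank $f_1(g)+1$, and Theorem~\ref{thm:A} applies.

Let $X\to\AgVor$ be birational, with $X$ smooth and projective. Pushforward maps $\Pic(X)$ onto $\Cl(\AgVor)$, and the kernel is generated by the exceptional divisors. Thus $\Pic(X)$ has finite rank, at least $f_1(g)+1$. Finiteness of the rank forces $\Pic^0(X)=0$, so this rank is the Picard number.
\end{proof}

Since the rays of $\Sigma_g$ are rational, a rigid lattice can be scaled so that its Gram matrix is integral with coprime entries. Call the determinant of that matrix its \emph{primitive determinant}.

\begin{corollary}\label{cor:determinant}
There is a constant $C'$ such that, for large $g$, all but a fraction $e^{-g^3}$ of the rigid lattices of dimension $g$ have primitive determinant greater than $\bigl(g/(C'\log g)\bigr)^{g^2}$.
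\end{corollary}

\begin{proof}
By Lemma~\ref{lem:classes}, the number of exceptions is at most
\[
\exp\bigl(\tfrac12g^3(\log g-\log\log g-\log C')+O(g^3)\bigr).
\]
Compare this with Theorem~\ref{thm:A}, and take $C'$ large.
\end{proof}

Our two bounds for $\log r_g$ differ by a term of order $g^3\log\log g$. The loss arises because the digits in Section~\ref{sec:staircase} have size $g/\log g$ and not $g$. Larger digits would use up too many coordinates and reserve too many pairs. We have also not addressed Cartier divisors, or the central cone compactification.

\begin{question}\mbox{}
\begin{enumerate}
\item Is $\log r_g=\frac12g^3\log g+O(g^3)$?
\item How fast does the rank of $\Pic(\AgVor)$ grow?
\item How many boundary divisors does the central cone compactification of $\Ag$ have?
\end{enumerate}
\end{question}

\end{document}
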